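# Semi-abelian categories with algebraic exponents are categories of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a semi-abelian category is locally algebraically cartesian closed (LACC) if and only if it is a full category of groups with operators, closed under finite limits and wreath products. We deduce a characterisation of the category of groups: it is the only non-abelian semi-abelian category with small coproducts in which the kernel of $B+X\to B$ is always a coproduct of copies of $X$, naturally in $X$. We construct an LACC variety that is not weakly action representable, answering an open question. We also characterise the universal central extension condition by identities, for varieties of algebras over an infinite field.

## 1. Introduction

Semi-abelian categories [14] respond to Mac Lane's problem [17] of finding axioms that do for groups what abelian categories do for abelian groups. Casas and Van der Linden [5] showed that these axioms fall short: even the recognition theorem for universal central extensions needs an extra condition, (UCE). Later work [6, 13] established the implications

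$$\text{LACC}\Rightarrow\text{algebraically coherent}\Rightarrow\text{peri-abelian}\Rightarrow\text{(UCE)}.$$

Each of these conditions recovers some theorems of group theory. The question behind them is whether an axiom of this kind forces the objects to *be* groups. We show that LACC does.

Let $\mathrm{Pt}(B)$ be the category of split epimorphisms onto $B$ with a chosen section, and let $K_B\colon\mathrm{Pt}(B)\to\mathcal C$ be the kernel functor. A semi-abelian category $\mathcal C$ is **LACC** if every $K_B$ has a right adjoint [2, 11]. We write $B\flat X$ for the kernel of $(\mathrm{id},0)\colon B+X\to B$.

### Previous results

- The known LACC examples are abelian categories, groups in cartesian closed categories [2], and Lie algebras in suitable additive monoidal categories [9]. LACC is equivalent to the existence of a universal Kaluzhnin–Krasner embedding for split extensions [7].
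- The strongest classification is due to García-Martínez and Van der Linden [10]. Over an infinite field of characteristic different from 2, Lie algebras form the only non-abelian LACC variety of non-associative algebras. This presupposes a linear structure. The authors ask whether there is a cartesian, group-like counterpart [10, §8].
- An earlier axiomatic description of the category of groups is due to Leroux [16].
- Whether LACC implies action representability, or even weak action representability, is stated as an open problem by Dioguardi Burgio, Mancini and Van der Linden [8].

### New results

Let $\Gamma$ be a category with a zero object. A **$\Gamma$-group** is a functor $G\colon\Gamma^{\mathrm{op}}\to\mathsf{Grp}$ with $G(0)=1$, that is, a many-sorted group with operators. Limits and semidirect products of $\Gamma$-groups are computed pointwise. Wreath products are described in §4.

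**Theorem A.** *A semi-abelian category is LACC if and only if it is equivalent to a full subcategory of some category of $\Gamma$-groups, closed under finite limits and wreath products. There is a canonical such embedding. It preserves all limits, and its essential image is closed under all semidirect products.*

Here $\Gamma$ has the same size as the given category; if that is large, we work in a larger universe. We do not claim that the embedding preserves regular epimorphisms. For an abelian category it is the Yoneda embedding.

**Theorem B.** *A locally small semi-abelian category with small coproducts is equivalent to $\mathsf{Grp}$ if and only if it is not abelian and satisfies:*

> *(K) For each $B$ there are a set $I_B$ and an isomorphism $B\flat X\cong\coprod_{I_B}X$, natural in $X$.*

Neither theorem assumes a generator, projective objects, underlying sets or any algebraic operation.

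**Theorem C.** *Every LACC semi-abelian category is action accessible. However, there is a one-sorted finitary variety of $\Omega$-groups that is LACC and not weakly action representable. In particular, it is not action representable.*

Finally, Theorem D in §7 gives the elementary characterisation of (UCE) requested in [5], for varieties of algebras over an infinite field.

The main observation is that LACC makes the kernel of the codiagonal $A+A\to A$ the cofree cogroup on $A$. In $\mathsf{Grp}$ this kernel is the free group on $A\setminus\{1\}$, and cogroups correspond to pointed sets (Kan [15]). Treating morphisms out of this kernel as generalised maps goes back to Bourn and Z. Janelidze [4].

## 2. Background

Throughout, $\mathcal C$ is semi-abelian. We write $\iota_i$ for coproduct injections, $(f,g)$ for a morphism out of a coproduct, $\nabla$ for the codiagonal, and $I\cdot X$ for a copower. We use the following standard facts [1, 3].

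- **(S1)** $K_B$ is monadic, with left adjoint $X\mapsto(B+X\to B)$ and monad $B\flat(-)$. If $E\to B$ is split with kernel $X$, the algebra structure $B\flat X\to X$ is the restriction of $B+X\to E$.
- **(S2)** $\mathrm{Pt}(B)$ is semi-abelian. A morphism of split epimorphisms whose two components are regular epimorphisms induces a regular epimorphism of kernels.
- **(S3)** A functor between semi-abelian categories that preserves finite limits and regular epimorphisms preserves reflexive coequalisers. This holds because every reflexive relation is an effective equivalence relation.
- **(S4)** The comparison $X+Y\to X\times Y$ is a regular epimorphism. If it is always invertible, then $\mathcal C$ is abelian.

Most arguments need only the following consequence of LACC.

> **(D)** Every $K_B$ preserves binary coproducts.

By (S1), this is equivalent to every $B\flat(-)$ preserving binary coproducts. By (S2) and (S3), $B\flat(-)$ then preserves all finite colimits. For varieties, (D) is equivalent to LACC ([11]; see also [10, §1]).

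We write $\eta\colon X\to B\flat X$ for the unit and $e\colon B\flat X\to X$ for the trivial action, the restriction of $(0,\mathrm{id})$. Thus $e\eta=\mathrm{id}$.

## 3. Elements and functions

In this section $\mathcal C$ satisfies (D). Let $k\colon TA\to A+A$ be the kernel of $\nabla$. For $f,g\colon A\to X$, put
$$d(f,g)=(f,g)k\colon TA\to X,\qquad \varepsilon=d(\mathrm{id},0)\colon TA\to A.$$
Note that $d(f,f)=0$.

The morphism $\varepsilon$ is a regular epimorphism. Indeed, consider the map $A+A\to A\times A$ with components $(\mathrm{id},0)$ and $\nabla$. Its image contains both a section and the kernel of the first projection, so it is a regular epimorphism by protomodularity. Now apply (S2) over the second projection.

**Lemma 1.** *The sets $\mathcal C(TA,X)$ carry group structures, natural in $X$, such that*
$$d(f,g)\cdot d(g,h)=d(f,h).\tag{1}$$

*Proof.* The fold map $3\cdot A\to A$ with section $\iota_2$ is the coproduct in $\mathrm{Pt}(A)$ of $(A+A,\nabla,\iota_2)$ and $(A+A,\nabla,\iota_1)$. By (D), its kernel is $TA+TA$, with injections $d(\iota_1,\iota_2)$ and $d(\iota_2,\iota_3)$. Hence $d(\iota_1,\iota_3)$ defines a morphism $\delta\colon TA\to TA+TA$. Put $u\cdot v=(u,v)\delta$. This product is natural in $X$, and composing with $(f,g,h)$ gives (1).

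By naturality, it suffices to check the unit and inverse laws on $\mathrm{id}_{TA}$, and associativity on the three injections into $3\cdot TA$. We may do this after composing with a monomorphism.

Inside $A+A$, the identity of $TA$ becomes $d(\iota_1,\iota_2)$. By (1), the zero map is neutral for it and $d(\iota_2,\iota_1)$ is inverse to it. The latter factors through $TA$.

A second application of (D) embeds $3\cdot TA$ in $4\cdot A$, with injections $d(\iota_i,\iota_{i+1})$. By (1), both bracketings of their product equal $d(\iota_1,\iota_4)$. ∎

Thus $TA$ is a *cogroup*. A morphism of cogroups is a morphism $t\colon S'\to S$ for which all the maps $\mathcal C(t,X)$ are homomorphisms. Let $\Gamma$ be the category of the cogroups $TA$ and their cogroup morphisms. It has the zero object $T0$. Define
$$U\colon\mathcal C\to\Gamma\text{-}\mathsf{Grp},\qquad (UX)(S)=\mathcal C(S,X).$$
This functor preserves limits. It is faithful because $\varepsilon$ is epic.

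An **element** of $X$ is a morphism $x\colon S\to X$ with $S\in\Gamma$. Elements occurring in one formula have the same domain, and the neutral element is written $1$. Morphisms of $\mathcal C$ act on elements as group homomorphisms.

For an element $a$ of $A$, write $a_i=\iota_i a$ and
$$[a]=a_1a_2^{-1}.$$
This is killed by $\nabla$, so it is an element of $TA$.

**Lemma 2.** *The map $a\mapsto[a]$ is a natural bijection $\mathcal C(S,A)\to\Gamma(S,TA)$, with inverse $t\mapsto\varepsilon t$.*

*Proof.* Inside $3\cdot A$ we have $\delta[a]=a_1a_3^{-1}=(a_1a_2^{-1})(a_2a_3^{-1})$. Applying $(u,v)$ gives $(u\cdot v)[a]=u[a]\cdot v[a]$. So $[a]$ is a morphism of cogroups. Clearly $\varepsilon[a]=a$.

By (1), $[\varepsilon]=d(\iota_1,0)\,d(\iota_2,0)^{-1}=d(\iota_1,\iota_2)$, which is the identity of $TA$. Hence $[\varepsilon t]=[\varepsilon]t=t$ for every cogroup morphism $t$. ∎

A **function** $\varphi\colon A\rightsquigarrow Y$ is a natural transformation $UA\to UY$ of set-valued functors. Functions preserve $1$. Group words in morphisms define functions, and functions of several variables are functions on products. Lemma 2 and the Yoneda lemma give a bijection
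$$\mathcal C(TA,Y)\cong\{\text{functions }A\rightsquigarrow Y\},\qquad g\mapsto(a\mapsto g[a]).\tag{2}$$
We say that $g$ *classifies* the corresponding function.

For elements $b$ of $B$ and $x$ of $X$, write
$$b\triangleright x=bxb^{-1}.$$
This is computed in $B+X$ and is an element of $B\flat X$. We have $\eta(x)=1\triangleright x$ and $e(b\triangleright x)=x$.

**Lemma 3.** *The formula $\psi(b,a)=h(b\triangleright[a])$ gives a bijection between morphisms $h\colon B\flat TA\to Y$ and functions $\psi\colon B\times A\rightsquigarrow Y$ with $\psi(b,1)=1$.*

*Proof.* Put $E=B\times A$, regarded as a split extension of $A$ with kernel $B$. Then
$$E+E=E+_A(A+A)+_AE,$$
where the pushouts are taken along $\iota_1$ and $\iota_2$. Applying (D) to each pushout shows that the kernel of $E+E\to A$ is $B+TA+B$. Therefore $TE$ is the kernel of
$$(\mathrm{id},0,\mathrm{id})\colon B+TA+B\to B.$$
With the first copy of $B$ as section, this is the coproduct in $\mathrm{Pt}(B)$ of $B+TA\to B$ and $\nabla\colon B+B\to B$. So (D) gives
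$$TE=(B\flat TA)+TB.$$
Under this identification,
$$[(b,a)]=b_1a_1a_2^{-1}b_2^{-1}=(b\triangleright[a])\cdot[b].$$
By (2), every function on $B\times A$ is therefore of the form $\psi(b,a)=h(b\triangleright[a])\cdot g[b]$ for unique $h$ and $g$. Finally, $\psi(b,1)=g[b]$. ∎

The morphism $B\flat\varepsilon$ is epic and sends $b\triangleright[x]$ to $b\triangleright x$. Hence *a morphism out of $B\flat X$ is determined by its values on the elements $b\triangleright x$*. We use this without further mention.

**Lemma 4.** *There is a natural isomorphism $(A\times B)\flat X\cong A\flat(B\flat X)$ that identifies $(a,b)\triangleright x$ with $a\triangleright(b\triangleright x)$.*

*Proof.* The object $(A\times B)+X$ is the coproduct of $A\times B$ and $B+X$ in $\mathrm{Pt}(B)$. By (D), the kernel of its projection to $B$ is $A+B\flat X$. Now take the kernel of the projection to $A$. ∎

**Proposition 5.** *$U$ is fully faithful.*

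*Proof.* Let $\varphi\colon A\rightsquigarrow Y$ be multiplicative and classified by $g$. The section $\iota_2$ of $\nabla$ gives an action $\xi\colon A\flat TA\to TA$, with
$$\xi(a\triangleright[a'])=a_2\,[a']\,a_2^{-1}=[a]^{-1}[aa'].\tag{3}$$
Hence $g\xi(a\triangleright[a'])=\varphi(a)^{-1}\varphi(aa')=\varphi(a')$. By Lemma 3, $g\xi=e\circ(A\flat g)$.

Thus $g$ is equivariant for the trivial action on $Y$. By (S1), it extends to a morphism $A+A\to Y\times A$ in $\mathrm{Pt}(A)$. The first component $h$ satisfies $hk=g$ and $h\iota_2=0$. So $\varphi(a)=h(a_1a_2^{-1})=h\iota_1(a)$, that is, $\varphi=U(h\iota_1)$. ∎

**Lemma 6.** *The formula $\psi(b,x)=h(b\triangleright x)$ gives a bijection between morphisms $h\colon B\flat X\to Y$ and functions $\psi\colon B\times X\rightsquigarrow Y$ that are multiplicative in $x$.*

*Proof.* Only the existence of $h$ remains to be shown. Let $u,v\colon T(X\times X)\to TX$ classify $(x,x')\mapsto[xx']$ and $(x,x')\mapsto[x][x']$. Proposition 5 says that $\varepsilon$ is their coequaliser. Hence $B\flat\varepsilon$ is the coequaliser of $B\flat u$ and $B\flat v$.

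Given $\psi$, Lemma 3 yields a morphism $B\flat TX\to Y$. Its composites with $B\flat u$ and $B\flat v$ correspond, again by Lemma 3, to $\psi(b,xx')$ and $\psi(b,x)\psi(b,x')$. These agree, so the morphism factors through $B\flat X$. ∎

## 4. Proof of Theorem A

**Wreath products of $\Gamma$-groups.** Let $G$ and $H$ be $\Gamma$-groups. Let $G^H(S)$ be the group, under pointwise multiplication, of natural maps
$$\psi\colon H\times\Gamma(-,S)\to G\quad\text{with}\quad\psi(h,0)=1.$$
This defines a $\Gamma$-group $G^H$, on which $H$ acts by $(h'\psi)(h,t)=\psi(h\cdot t^*h',t)$. The **wreath product** is $G\wr H=G^H\rtimes H$. Evaluation at $(1,\mathrm{id}_S)$ defines $\mathrm{ev}\colon G^H\to G$.

Suppose $H$ acts on a $\Gamma$-group $N$. Then every homomorphism $f\colon N\to G$ has exactly one equivariant lift along $\mathrm{ev}$, namely
$$n\longmapsto\bigl((h,t)\mapsto f(h\cdot t^*n)\bigr).\tag{4}$$
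Indeed, naturality and equivariance force this formula, and the formula has both properties. So $G\mapsto(G\wr H\to H)$ is right adjoint to $K_H$.

This adjunction restricts to any full subcategory closed under finite limits and wreath products. That proves one implication.

For the other, let $\mathcal C$ be LACC. We know that $U$ is fully faithful and preserves limits. Two closure properties remain.

**Semidirect products.** An action of $UB$ on $UX$ is a function $\alpha\colon B\times X\rightsquigarrow X$, multiplicative in $x$, such that
$$\alpha(1,x)=x,\qquad\alpha(b,\alpha(b',x))=\alpha(bb',x).$$
Lemma 6 turns it into a morphism $\xi\colon B\flat X\to X$. The first equation gives $\xi\eta=\mathrm{id}$. The monad multiplication $\mu$ sends $b\triangleright(b'\triangleright x)$ to $bb'\triangleright x$, so the second equation and Lemma 4 give $\xi\mu=\xi(B\flat\xi)$.

By (S1), $\xi$ comes from a split extension $E$ in $\mathcal C$. Conjugation in $UE$ induces $\alpha$, so $UE\cong UX\rtimes_\alpha UB$.

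**Wreath products.** Let $R_B$ be right adjoint to $K_B$. Put $X^B=K_BR_BX$, with counit $\mathrm{ev}\colon X^B\to X$. Then $(-)^B$ is right adjoint to $B\flat(-)$.

Formula (4) gives an equivariant homomorphism $U(X^B)\to(UX)^{UB}$. Identify $\Gamma(-,TA)$ with $UA$ by Lemma 2. The component at $TA$ then sends $z\colon TA\to X^B$ to
$$(b,a)\mapsto\mathrm{ev}(b\,z[a]\,b^{-1}).$$
This is the adjunction bijection $\mathcal C(TA,X^B)\cong\mathcal C(B\flat TA,X)$ followed by the bijection of Lemma 3. Hence $U(R_BX)\cong UX\wr UB$. ∎

## 5. Proof of Theorem B

In $\mathsf{Grp}$, the group $B\flat X$ is the free product of the conjugates $bXb^{-1}$ for $b\in B$. So (K) holds.

Conversely, let $\mathcal C$ satisfy the hypotheses. Copowers preserve coproducts, so (D) holds and §3 applies. We shall show that $I_B$ has a canonical group structure and that this defines an equivalence with $\mathsf{Grp}$.

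For $i\in I_B$, let $c_i\colon\mathrm{Id}\to B\flat$ be the injection. Let $\pi_i\colon B\flat\to\mathrm{Id}$ be the identity on the $i$-th summand and zero on the others. Let $\Lambda$ be the commutative monoid of natural endomorphisms of $\mathrm{Id}$.

### Step 1. Conjugation is faithful

*If $X\ne0$, then $I_X$ has at least two members, and:*

> **(F)** *Functions $\varphi,\varphi'\colon A\rightsquigarrow Y$ with $\varphi(a)\triangleright x=\varphi'(a)\triangleright x$ for all elements $a$ of $A$ and $x$ of $X$ are equal.*

First suppose that $I_X$ contains $i\neq j$. We prove (F) for this $X$. Let $g\colon TA\to Y$ classify $a\mapsto\varphi'(a)^{-1}\varphi(a)$. Then $g[a]$ commutes with $x$ in $X+Y$, so $X\flat g=\eta ge$ by Lemma 3.

Put $\lambda_i=ec_i$ and $\mu_i=\pi_i\eta$, and likewise for $j$. These lie in $\Lambda$. Composing $X\flat g=\eta ge$ with injections and projections gives $\mu_i\lambda_ig=g=\mu_j\lambda_jg$ and $\mu_j\lambda_ig=0$. Therefore
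$$g=\mu_i\lambda_i\mu_j\lambda_jg=\mu_i\lambda_j(\mu_j\lambda_ig)=0.$$

No $I_Y$ is empty, because $e\eta=\mathrm{id}$ and $\mathcal C$ has a nonzero object. Suppose $I_Y$ is a singleton. Then $e$ and $\eta$ may be regarded as members of $\Lambda$, so they are mutually inverse. By the short five lemma, $Y+X\cong Y\times X$ for all $X$. By (S4) this cannot happen for every $Y$, so (F) holds for some $X$.

For that $X$, and any $Y$ with $I_Y$ a singleton, we have $y\triangleright x=\eta e(y\triangleright x)=1\triangleright x$. Then (F) forces $Y=0$.

### Step 2. $\Lambda=\{0,\mathrm{id}\}$

Let $\lambda\in\Lambda$. The morphism $\lambda_{X\flat Y}$ is a restriction of $\lambda_{X+Y}$, so it sends $x\triangleright y$ to $\lambda x\triangleright\lambda y$. By (K) it also equals $X\flat\lambda_Y$. Hence $\lambda x\triangleright\lambda y=x\triangleright\lambda y$. Together with the symmetric statement, this gives the identities of group commutators
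$$[x,\lambda y]=[\lambda x,\lambda y]=[\lambda x,y]\quad\text{in }X+Y.$$
It follows that $[x,\lambda^2y]=[\lambda x,\lambda y]=[x,\lambda y]$. So $\lambda^2=\lambda$ by (F).

Suppose $\lambda\ne0$. Splitting a nonzero idempotent $\lambda_Y$ gives an object $Y'\neq0$ on which $\lambda$ is the identity. Let $X'$ be the kernel of any $\lambda_X$. In $X'+Y'$ we have $[x,y]=[x,\lambda y]=[\lambda x,y]=1$. So $X'=0$ by (F). Thus every $\lambda_X$ is a monic idempotent, hence the identity.

### Step 3. Natural maps into a copower

For sets $J\subseteq I$, let $\nabla_J\colon I\cdot X\to X$ fold the summands in $J$ and kill the others. Let $p_J\colon I\cdot X\to I\cdot X$ fix the summands in $J$ and kill the others.

*If $c\colon\mathrm{Id}\to I\cdot\mathrm{Id}$ is natural and $\nabla_Jc=\mathrm{id}$, then $c=p_Jc$.*

Fix $X\ne0$. We claim that $\pi_m\eta=0$ for some $m\in I_X$. Otherwise, Steps 1 and 2 give a natural map $t\colon\mathrm{Id}\to\mathrm{Id}+\mathrm{Id}$ both of whose coordinates are the identity. Then $(\mathrm{pr}_1+\mathrm{pr}_2)\,t_{Y\times W}$ is a retraction of $Y+W\to Y\times W$ for all $Y$ and $W$. This contradicts (S4).

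Put $j=c_m$ and $\rho=\pi_m$, so that $\rho j=\mathrm{id}$ and $\rho\eta=0$. For $f\colon X\to W$, let $j^f$ be the endomorphism
$$W\xrightarrow{\ j\ }X\flat W\subseteq X+W\xrightarrow{(f,\mathrm{id})}W.$$
Then $hj^f=j^{hf}h$ for every $h\colon W\to W'$, and $j^0=ej$.

Take $W=X+Y$ and $f=\iota_X$. This rule and the naturality of $c$ give
$$j^{cf}c=cj^f=(I\cdot j^f)\,c.$$
Precompose with $\iota_Y$, and postcompose with
$$\nabla_J+\mathrm{id}\colon I\cdot X+I\cdot Y\to X+I\cdot Y.$$
Since $\nabla_Jc=\mathrm{id}$, the left side becomes $j_{I\cdot Y}\,c_Y$. The right side becomes $\theta c_Y$, where $\theta\colon I\cdot Y\to X\flat(I\cdot Y)$ agrees with $j_{I\cdot Y}$ on the summands in $J$ and with $\eta\circ(ej)$ on the others. Since $\rho\theta=p_J$, applying $\rho$ gives $c_Y=p_Jc_Y$.

### Step 4. The underlying group

By Lemma 6, a function $\varphi\colon A\rightsquigarrow B$ induces a natural transformation
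$$\varphi_*\colon A\flat\to B\flat,\qquad a\triangleright x\mapsto\varphi(a)\triangleright x,$$
functorially in $\varphi$. For natural maps $c\colon\mathrm{Id}\to A\flat$ and $c'\colon\mathrm{Id}\to B\flat$, Lemma 4 lets us define
$$c\otimes c'=(A\flat c')\circ c=c_{B\flat}\circ c'\colon\mathrm{Id}\to(A\times B)\flat.$$
The maps $c_i\otimes c_l$ exhibit $(A\times B)\flat$ as a copower indexed by $I_A\times I_B$. Moreover,
$$\mathrm{pr}_{1*}(c\otimes c')=c\circ(ec'),\qquad\mathrm{pr}_{2*}(c\otimes c')=c'\circ(ec).\tag{5}$$

Call a natural map $c\colon\mathrm{Id}\to B\flat$ a **conjugator** if $ec=\mathrm{id}$ and $\Delta_*c=c\otimes c$, where $\Delta$ is the diagonal of $B$.

*The conjugators are exactly the injections $c_i$.*

Let $J=\{l\in I_B: ec_l=\mathrm{id}\}$. By Step 2, $ec_l=0$ for $l\notin J$. So (5) gives
$$\pi_i\,\mathrm{pr}_{1*}=\nabla_{\{i\}\times J},\qquad\pi_i\,\mathrm{pr}_{2*}=\nabla_{J\times\{i\}}.$$
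The composite of either map with $\Delta_*c_i$ is the identity. By Step 3,
$$\Delta_*c_i=p_{\{i\}\times J}\,p_{J\times\{i\}}\,\Delta_*c_i.$$
As $\Delta_*c_i\neq0$, we must have $i\in J$, and $\Delta_*c_i$ factors through the summand $(i,i)$. By Step 2 it equals $c_i\otimes c_i$. Thus each $c_i$ is a conjugator, and $e$ is the fold map.

Conversely, let $c$ be a conjugator and let $D\subseteq I_B\times I_B$ be the diagonal. Then
$$\nabla_D\,(B\flat c)\,c=\nabla_D\Delta_*c=ec=\mathrm{id}.$$
So $\nabla_D(B\flat c)$ is nonzero on some summand $i$. Its restriction to that summand is $\pi_ic$. By Step 2, $\pi_ic=\mathrm{id}$, and by Step 3, $c=c_i$.

Write $|B|$ for the set of conjugators, so that $B\flat X=|B|\cdot X$. Since $e\varphi_*=e$ and $\Delta\varphi=(\varphi\times\varphi)\Delta$, every function $\varphi$ induces a map of conjugators $|\varphi|\colon c\mapsto\varphi_*c$.

This makes $|-|$ a functor on the category of objects and functions. It is faithful by (F). It preserves finite products by (5) and because $|0|$ is a singleton. Multiplication and inversion are functions, so *$|B|$ is a group*, with neutral element $\eta$.

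### Step 5. Every pointed map comes from a function

Let $\psi\colon A\times X\rightsquigarrow Y$ satisfy $\psi(a,1)=1$, and let $h\colon A\flat TX\to Y$ correspond to it. For $\alpha\in|A|$, let $\psi_\alpha\colon X\rightsquigarrow Y$ be the function classified by $h\alpha$. Then $\psi_1=\psi(1,-)$. Since $A\flat TX=|A|\cdot TX$, the family $(\psi_\alpha)$ can be prescribed arbitrarily. We claim that
$$|\psi_\alpha|(\xi)=|\psi|(\alpha,\xi)\qquad\text{for }\xi\in|X|.\tag{6}$$

For any $W$, consider the morphisms
$$H=h+e\colon A\flat(TX+W)=A\flat TX+A\flat W\to Y+W,$$
$$r\colon X\flat W\to TX+W,\qquad x\triangleright w\mapsto[x]\,w\,[x]^{-1}.$$
The composite $H(A\flat r)$ sends $a\triangleright(x\triangleright w)$ to $\psi(a,x)\triangleright w$, so it is $\psi_*$. By naturality of $\alpha$,
$$\psi_*\,\alpha_{X\flat W}=H\alpha r=(h\alpha+\mathrm{id}_W)\,r=(\psi_\alpha)_*.$$
Precomposing with $\xi_W$ proves (6). If also $\psi(1,x)=1$, we can evaluate in the second variable in the same way.

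Now fix $X\ne0$ and $1\neq\xi\in|X|$. There is a function $X\times Y\rightsquigarrow Y$ whose $\xi$-component is the identity and whose other components are trivial. Evaluating its second variable at $\upsilon\in|Y|$ gives a function $\theta^\upsilon\colon X\rightsquigarrow Y$. By (6), $|\theta^\upsilon|(\xi)=\upsilon$. Also, $\theta^1$ is trivial.

Given a pointed map $g\colon|A|\to|Y|$, choose $\psi\colon A\times X\rightsquigarrow Y$ with $\psi_\alpha=\theta^{g(\alpha)}$. Evaluating its second variable at $\xi$ gives a function $\varphi\colon A\rightsquigarrow Y$, and $|\varphi|=g$ by (6).

So $|-|$ is a bijection from functions to pointed maps. It preserves products, so multiplicative functions correspond to homomorphisms. By Proposition 5, *the functor $|-|\colon\mathcal C\to\mathsf{Grp}$ is fully faithful.* By (2),
$$\mathcal C(TA,Y)\cong\mathsf{Set}_*(|A|,|Y|).\tag{7}$$

### Step 6. Every group occurs

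By (7) with $A\neq0$, the set-valued functor $|-|$ is a retract of a representable functor. Idempotents split in $\mathcal C$, so $|-|$ is represented by an object $Z$.

Let $S$ be a set and $B=S\cdot Z$. Then $B$ represents $Y\mapsto|Y|^S$, with a universal family $S\to|B|$. We show that $|B|$ is free on this family.

The assignments $s_1\mapsto s_1s_2^{-1}$ and $s_2\mapsto s_2$ define an automorphism $\sigma$ of $B+B$ with $\nabla\sigma=(0,\mathrm{id})$. It restricts to an isomorphism $B\flat B\cong TB$, where the second copy of $B$ acts on the first.

The object $B\flat B=|B|\cdot B$ represents $Y\mapsto|Y|^{|B|\times S}$. By (6), applied to $(b,x)\mapsto b\triangleright x$, its universal family is $\beta_2s_1\beta_2^{-1}$ for $\beta\in|B|$ and $s\in S$. By (3), $\sigma$ carries this family to $[\beta]^{-1}[\beta s]$. Combining this with (7), we find that
$$\mathsf{Set}_*(|B|,|Y|)\to|Y|^{|B|\times S},\qquad g\mapsto\bigl(g(\beta)^{-1}g(\beta s)\bigr)_{\beta,s}\tag{8}$$
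is bijective.

Choose $Y\neq0$ and $1\ne\upsilon\in|Y|$. Consider the Cayley graph with vertex set $|B|$ and edge set $|B|\times S$.

- The graph is connected. Otherwise the map equal to $1$ on the component of $1$, and to $\upsilon$ elsewhere, contradicts the injectivity of (8).
- The graph has no circuit. Otherwise, label one edge of a circuit by $\upsilon$ and all other edges by $1$. This labelling is not in the image of (8).

So the graph is a tree, and $|B|$ is free on $S$.

Next let $q\colon B\to Q$ be a regular epimorphism and $X\ne0$. By (S2), $q_*\colon|B|\cdot X\to|Q|\cdot X$ is epic. Hence $|q|$ is surjective, since the projection onto a missed summand would kill $q_*$. Thus $|-|$ preserves regular epimorphisms as well as limits. By (S3), it preserves reflexive coequalisers.

Every group is a reflexive coequaliser of free groups. Since $|-|$ is fully faithful and its essential image contains the free groups, it is an equivalence. ∎

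Both side conditions in Theorem B are needed: abelian categories satisfy (K), and so does the category of countable groups.

## 6. Proof of Theorem C

We recall the definitions; see [8]. Morphisms between split extensions with kernel $X$ are required to be the identity on $X$. Such an extension is *faithful* if every split extension with kernel $X$ has at most one morphism to it. A category is **action accessible** if every split extension maps to a faithful one.

Let $\mathrm{SplExt}(B,X)$ be the set of isomorphism classes of split extensions of $B$ with kernel $X$. A category is **weakly action representable** if each functor $\mathrm{SplExt}(-,X)$ embeds in a representable functor.

### Accessibility

Let $\mathcal C$ be LACC and let $X\to E\rightleftarrows B$ be a split extension. The two morphisms $X\flat B\to E$ that send $x\triangleright b$ to $xbx^{-1}$ and to $b$ have transposes $B\rightrightarrows E^X$. Let $N\le B$ be their equaliser. By Lemma 3, a function $\varphi\colon A\rightsquigarrow B$ takes its values in $N$ exactly when $\varphi(a)$ commutes with $x$ for all $a$ and $x$.

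Applying this to $(b,n)\mapsto bnb^{-1}$ shows that $UB$ normalises $UN$. Since $UX$ centralises $UN$, the latter is normal in $UE$. By Theorem A, $UN\rtimes UE$ comes from $\mathcal C$. The map $(n,g)\mapsto(ng,g)$ makes it an equivalence relation on $E$ with zero class $N$. So $N$ is normal in $E$.

By the $3\times3$ lemma, our extension maps to a split extension $X\to E/N\rightleftarrows B/N$. Define $N'\le B/N$ in the same way as $N$. Its preimage in $B$ commutes with $X$, because $X\to E/N$ is monic. Hence $N'=0$.

Suppose two morphisms into this quotient extension have base components $f,g\colon B'\to B/N$. Then $f(b)$ and $g(b)$ act on $X$ in the same way, so $b\mapsto g(b)^{-1}f(b)$ takes its values in $N'$. Thus $f=g$, and the two morphisms agree by protomodularity. The quotient extension is therefore faithful.

### The variety

Fix a prime $p$, and let $\mathcal P$ be the category of second countable pro-$p$ groups. We refer to [18] for standard facts about them. This category is semi-abelian, and its binary coproducts are free pro-$p$ products.

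*$\mathcal P$ satisfies (D).* Split extensions of $B$ correspond to continuous actions of $B$. If $B$ acts continuously on $X$ and $Y$, then each $b\in B$ induces an automorphism of $X+Y$. Let $f$ be a continuous homomorphism from $X+Y$ to a finite $p$-group. Its restrictions to $X$ and $Y$ are fixed by an open subgroup of $B$, and hence so is $f$. Therefore $(b,w)\mapsto f(b\cdot w)$ is continuous for every such $f$. So the action on $X+Y$ is continuous, and it is the coproduct of the two actions.

Let $F$ be the free pro-$p$ group on a countably infinite set converging to $1$. Then $\mathcal P(F,X)$ is the group of sequences in $X$ that converge to $1$. The object $F$ is projective, and every object of $\mathcal P$ is a quotient of it.

Let $\mathcal V$ be the finitary variety whose $n$-ary terms are the morphisms $F\to n\cdot F$, with substitution given by composition. This use of null sequences is modelled on the light solid groups of Clausen and Scholze. The variety has exactly one constant and has a group operation, so it is a semi-abelian variety of $\Omega$-groups.

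The functor $H=\mathcal P(F,-)\colon\mathcal P\to\mathcal V$ sends $n\cdot F$ to the free algebra on $n$ generators. It preserves finite limits and regular epimorphisms, and hence reflexive coequalisers. Every object of $\mathcal P$ is a reflexive coequaliser of finite copowers of $F$. These presentations show that $H$ is fully faithful and preserves finite coproducts. So $H$ preserves finite colimits, and its essential image contains all finitely presented algebras.

It follows that the comparison
$$B\flat X+B\flat Y\to B\flat(X+Y)$$
is invertible for finitely presented $B,X,Y$ in $\mathcal V$. Both sides commute with filtered colimits in all three variables, so it is always invertible. Thus *$\mathcal V$ is LACC*.

### Failure of weak representability

As in [12], the obstruction is a collapsing amalgam. Let $X=\mathbb F_p^3$. For $i\ne j$, let $E_{ij}\le\mathrm{GL}_3(\mathbb F_p)$ be generated by the elementary matrix $e_{ij}$. For $\{i,j,l\}=\{1,2,3\}$, the group $\langle E_{ij},E_{jl}\rangle$ has order $p^3$ and contains $e_{il}=[e_{ij},e_{jl}]$.

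Consider the finite diagram of these twelve $p$-groups and their inclusions. Its colimit in $\mathcal P$ is topologically generated by the images of the $e_{ij}$, each of which is a commutator. So the colimit has no quotient of order $p$, and is trivial. Since $H$ preserves finite colimits, the colimit in $\mathcal V$ is trivial too.

Let $\tau\colon\mathrm{SplExt}(-,HX)\to\mathcal V(-,M)$ be any natural transformation. Applying $\tau$ to the standard actions of these groups on $X$ gives a cocone on the diagram, which must be zero. By naturality along $HE_{12}\to0$, the trivial action of $E_{12}$ is also sent to zero. The standard and trivial actions of $E_{12}$ remain distinct in $\mathcal V$, because $H$ is fully faithful. So $\tau$ is not injective. ∎

## 7. The universal central extension condition

We finish at the weak end of the chain of conditions in §1. Condition (UCE) says that if $g\colon C\to B$ and $f\colon B\to A$ are central extensions and $B$ is perfect, then $fg$ is central. For non-associative algebras, *perfect* means $B^2=B$, and an extension is *central* when its kernel annihilates its domain.

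Define multilinear monomials $\delta_n$ in $2^n$ variables by $\delta_0(x)=x$ and $\delta_{n+1}(\mathbf x,\mathbf x')=\delta_n(\mathbf x)\,\delta_n(\mathbf x')$.

**Theorem D.** *A variety of non-associative algebras over an infinite field satisfies (UCE) if and only if, for some $n$, it satisfies identities*
$$uv=m(u),\qquad vu=m'(u),\qquad\text{where }u=\delta_n(\mathbf x),\ v=\delta_n(\mathbf y).$$
*Here $m$ and $m'$ are linear combinations of composites of at least two left or right multiplications by monomials in the variables $\mathbf y$.*

*Proof.* Assume the identities, and let $N=\ker g$ and $K=\ker fg$. Any multiplication sends $K$ into $N$ and kills $N$. So any two successive multiplications kill $K$.

Since $B$ is perfect, $C$ is spanned by $N$ and the values of $\delta_n$. Let $z\in K$. After changing $z$ by an element of $N$, it is a linear combination of values of $\delta_n$. By linearity, $zv=m(z)=0$ and $vz=m'(z)=0$ for every value $v$ of $\delta_n$. Thus $K$ annihilates $C$.

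Conversely, suppose the identities exist for no $n$. Let $F_n$ be the free algebra of the variety on $\mathbf x,\mathbf y$. Let $J_n$ be the ideal spanned by the results of applying at least two multiplications to $u$. The algebra $F_n$ is multigraded because the field is infinite. If both $uv$ and $vu$ lay in $J_n$, taking multilinear components would give the identities. So in $F_n/J_n$ any two multiplications kill $u$, while $uv\neq0$ or $vu\neq0$.

The same holds for the resulting elements $u,v$ of a non-principal ultraproduct of the algebras $F_n/J_n$. For each finite binary word $w$, the subterm of $\delta_n$ at position $w$ is defined for all large $n$. This gives elements $u_w,v_w$ of the ultraproduct with
$$u_\emptyset=u,\quad v_\emptyset=v,\quad u_w=u_{w0}u_{w1},\quad v_w=v_{w0}v_{w1}.$$
They generate a perfect algebra $P$ in the variety.

Let $Z_1$ be the annihilator of $P$, and let $Z_2/Z_1$ be that of $P/Z_1$. Then $u\in Z_2\setminus Z_1$. So $P\to P/Z_1\to P/Z_2$ is a non-central composite of central extensions with perfect middle term. ∎
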